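\documentclass[a4paper, 11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Lie}{\operatorname{Lie}}
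\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\pS}{\operatorname{Supp}_p}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{On the regularity of relative characters beyond spherical subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a relative character of a real reductive group, twisted by characters trivial on unipotent radicals, generates a regular holonomic $D$-module as soon as each of the two subgroups is (a) spherical relative to the annihilator variety of the representation, (b) real spherical, or (c) reductive with finite multiplicity. This extends a theorem of W.-W.~Li on absolutely spherical subgroups, and (a) proves a conjecture of Aizenbud--Gourevitch. The main tool is reduction modulo $p$, which yields a criterion of regularity for admissible $D$-modules on any smooth $G$-variety. We also characterize real spherical subgroups by the regularity of their generalized matrix coefficients, and show by an example that reductivity cannot be dropped from (c).
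\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive $\R$-group. Let $\pi$ be an SAF representation of $G(\R)$, that is, the Casselman--Wallach globalization of a Harish-Chandra module \cite{BK}, and let $\check{\pi}$ be its contragredient. Given subgroups $H_1, H_2 \subset G$, smooth characters $\chi_i$ of $H_i(\R)$ and continuous functionals
\[ \phi_1 \in \Hom_{H_1(\R)}(\pi, \chi_1), \quad \phi_2 \in \Hom_{H_2(\R)}(\check{\pi}, \chi_2), \]
one forms the \emph{relative character}
\[ \Theta_{\phi_1, \phi_2}: f \mapsto \langle \phi_1, \pi(f)\phi_2 \rangle, \quad f \in C_c^\infty(G(\R)). \]
We ask when the algebraic $D$-module generated by this distribution is regular holonomic. A character which is nontrivial on the unipotent radical forces exponential behavior. One therefore assumes that $\chi_i$ is trivial there, and calls it \emph{reductive}. The closest earlier results are the following.
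\begin{enumerate}
\item Suppose that $H_1, H_2$ are spherical, i.e.\ they have open orbits on the complex flag variety. Aizenbud--Gourevitch--Minchenko \cite{AGM} proved holonomicity, and Li \cite{Li} proved regularity. More generally, the main theorem of \cite{Li}, which builds on Ginzburg's work \cite{Gin}, says that $K$-admissible $D$-modules on a spherical homogeneous variety are regular holonomic when $K$ is spherical. Derived localizations are treated in \cite{Li2}, again for spherical subgroups.

\item Let $\Xi \subset \g^*$ be a union of nilpotent orbits. Aizenbud--Gourevitch \cite{AG} call a subgroup $H$ \emph{$\Xi$-spherical} if $\dim (\mathcal{O} \cap \h^\perp) \leq \frac12 \dim \mathcal{O}$ for all orbits $\mathcal{O} \subset \Xi$. They proved holonomicity when $H_1, H_2$ are $\Xi$-spherical and $\Xi$ contains the associated variety $\V(\Ann \pi)$ of the annihilator of $\pi$. They conjectured regularity in this setting \cite[\S 1.5]{AG}.

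\item For any reductive subalgebra $\kk \subset \g$, Petukhov \cite{Pe} proved that the simple $(\g, \kk)$-modules with finite $\kk$-multiplicities have holonomic Beilinson--Bernstein localizations.
\end{enumerate}
The proof of regularity in \cite{Li} rests on the finiteness of orbits on the complex flag variety, which is equivalent to sphericity. In particular it does not reach the \emph{real spherical} subgroups, those with an open orbit on the real flag manifold, although these are exactly the subgroups for which all multiplicities are finite \cite{KO}.

\subsection*{Main results}
We begin over $\CC$. Let $Z$ be any smooth $G$-variety with moment map $\mu: T^*Z \to \g^*$, and let $K \subset G$ be any subgroup. Let $I \subset U(\g)$ be a two-sided ideal whose associated variety $\V(I)$ lies in the nilpotent cone. Consider a $\D_Z$-module $\M$ generated by a finite-dimensional $\kk$-stable space $E$ of global sections with $IE = 0$. Theorem \ref{thm:admissible} says that if
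\begin{equation}\label{eqn:dimension}
\dim \mu^{-1}\left( \V(I) \cap \kk^\perp \right) \leq \dim Z,
\end{equation}
then \emph{$\M$ is regular holonomic if and only if $\Lie R_u(K)$ acts nilpotently on $E$}. Condition \eqref{eqn:dimension} is just what makes $\M$ holonomic by Ginzburg's bound on characteristic varieties. The main theorem of \cite{Li} is a special case.

For relative characters with reductive $\chi_1, \chi_2$, Theorem \ref{thm:relative} says that \emph{$\Theta_{\phi_1, \phi_2}$ generates a regular holonomic module whenever each $H_i$ satisfies one of the following conditions:}
\begin{enumerate}
\item[(a)] $H_i$ is $\V(\Ann \pi)$-spherical;
\item[(b)] $H_i$ is real spherical;
\item[(c)] $H_i$ is reductive, and the $\Hom$ space containing $\phi_i$ is finite-dimensional.
\end{enumerate}
Case (a) proves the conjecture of Aizenbud--Gourevitch. Case (b) includes the diagonal subgroup of $\mathrm{SO}(n,1)^3$ for all $n$; to our knowledge, even holonomicity was not known for general real spherical subgroups. Case (c) involves no condition on orbits. It comes from Theorem \ref{thm:finite-type}, which upgrades Petukhov's holonomicity to regularity.

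Two further results show that these hypotheses are close to the best possible.
\begin{itemize}
\item The generalized matrix coefficients on $H \backslash G$ of all irreducible representations are regular holonomic if and only if $H$ is real spherical (Theorem \ref{thm:converse}).
\item In view of (c), one would like finite multiplicity to imply regularity for every subgroup. This is false: Theorem \ref{thm:example} gives a counterexample in $\mathrm{GL}(5)$.
\end{itemize}
We do not settle whether, for a fixed $\pi$ and a non-reductive $H$, regularity follows from finiteness of the multiplicities of \emph{all} finite-dimensional representations of $H(\R)$.

In cases (a) and (c), we reduce modulo primes at which all parameters fall into the prime field, and show that the $p$-support lies in a cone of dimension at most $\dim Z$. This forces the $p$-curvatures of the composition factors to be nilpotent, and regularity follows as in Katz's theorem \cite{Ka}. In case (b) we exploit the Zariski density of real points in the support of a module of distributions.

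\subsection*{Structure of this article}
The criterion modulo $p$ is proved in \S\ref{sec:mod-p} and applied to admissible modules in \S\ref{sec:admissible}. In \S\ref{sec:localization} we introduce regular holonomic $\g$-modules, which allow the two subgroups to be treated separately. Such modules are produced in \S\ref{sec:finite-type} and \S\ref{sec:real}. Relative characters are treated in \S\ref{sec:relative}, and the counterexample in \S\ref{sec:example}.

\subsection*{Conventions}
\begin{itemize}
\item The ground field is $\CC$ in \S\S\ref{sec:mod-p}--\ref{sec:finite-type}. Afterwards groups and varieties are defined over $\R$, while Lie algebras and $\D$-modules are complexified. The group $G$ is connected reductive, and subgroups are algebraic. Groups act on varieties on the right; $G \times G$ acts on $G$ by $x \cdot (g_1, g_2) = g_1^{-1} x g_2$. The unipotent radical of $K$ is $R_u(K)$.

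\item We write $\mathcal{Z}(\g)$ for the center of $U(\g)$, and $\N \subset \g^*$ for the nilpotent cone. For a two-sided ideal $I$, the zero set of $\gr I$ is $\V(I)$. It lies in $\N$ exactly when $I \cap \mathcal{Z}(\g)$ has finite codimension in $\mathcal{Z}(\g)$.

\item All $\D_Z$-modules are algebraic and quasi-coherent, and $D_Z := \Gamma(Z, \D_Z)$. Regularity is meant in the algebraic sense, which includes the behavior at infinity. Regular holonomicity is preserved by subquotients, extensions, direct and inverse images and tensor products, and it is Zariski-local \cite[Chapter 6]{HTT}. A distribution is called holonomic or regular holonomic if the module it generates is so.

\item When a linear algebraic group $Q$ acts on a smooth variety $Z$, the moment map is $\mu = \mu_Z: T^*Z \to \mathfrak{q}^*$, and $\Loc_Z(V) := \D_Z \otimes_{U(\mathfrak{q})} V$ for a $\mathfrak{q}$-module $V$.
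\end{itemize}

\section{Reduction modulo \texorpdfstring{$p$}{p}: a criterion of regularity}\label{sec:mod-p}

Any finite collection of varieties, groups, actions, coherent $\D$-modules and finitely generated $\g$-modules has a model over a finitely generated subring $R \subset \CC$. Two models agree after enlarging $R$. Over $R$ and in positive characteristic, $\D$ denotes the crystalline differential operators, i.e.\ the enveloping algebra of the tangent algebroid.

A \emph{specialization} is a ring homomorphism $s: R \to \F_p$ to a \emph{prime} field. We put $\Bbbk := \overline{\F}_p$, and a subscript $s$ denotes base change along $R \to \Bbbk$. An assertion holds \emph{for almost all $s$} if it holds for all specializations of some sufficiently large $R$. For example, $p$ exceeds any given bound for almost all $s$. By Chevalley's constructibility theorems, inclusions between constructible sets and bounds on the fiber dimensions of a constructible family persist for almost all $s$.

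\begin{lemma}\label{lem:dense}
For every nonzero $c \in R$ there is a specialization $s$ with $s(c) \neq 0$.
\end{lemma}
\begin{proof}
By the Nullstellensatz, $R[1/c]$ maps to a number field. The image is integral at all but finitely many primes, and infinitely many rational primes split completely in that field.
\end{proof}

We recall some facts from \cite[\S\S 1.2--1.3]{BMR}. For a smooth $\Bbbk$-variety $X$ there is a ring homomorphism $\iota$ from functions on $T^*X$ to the center of $\D_X$. It is given by $\iota(h) = h^p$ on functions on $X$, and by $\iota(\partial) = \partial^p - \partial^{[p]}$ on vector fields. For an algebraic group $Q$ over $\Bbbk$, the same formulas define a $Q(\Bbbk)$-equivariant ring homomorphism $\iota$ from $\Sym(\mathfrak{q})$ to the center of $U(\mathfrak{q})$, over whose image $U(\mathfrak{q})$ is finite. If $Q$ acts on $X$, then $U(\mathfrak{q}) \to D_X$ sends $\iota(f)$ to $\iota(f \circ \mu)$.

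The \emph{$p$-support} $\pS$ of a coherent $\D_X$-module, or of a finitely generated $U(\mathfrak{q})$-module, is its support for the action through $\iota$. It is a closed subset of $T^*X$, or of $\mathfrak{q}^*$, and need not be conic. This invariant was studied by Kontsevich \cite{Ko} and Bitoun \cite{Bi}; the usual Frobenius twist is absorbed here into the $p$-linearity of $\iota$.

\begin{lemma}\label{lem:supports}
Let $\M'$ be a subquotient of a coherent $\D_Z$-module $\M$. Let $Q$ act on $Z$, and let $V$ be a finitely generated $\mathfrak{q}$-module. For almost all $s$,
\[ \pS \M'_s \subset \pS \M_s, \quad \pS \Loc_Z(V)_s \subset \mu^{-1}(\pS V_s). \]
\end{lemma}
\begin{proof}
We may assume $Z$ affine. A short exact sequence of finitely generated $D_Z$-modules has a model whose terms are free over $R$, by generic freeness applied to the associated graded modules. It stays exact under specialization, which gives the first inclusion. The second follows from the compatibility of $\iota$ with $\mu$ and the centrality of its image.
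\end{proof}

The second half of the next proof is the classical argument that nilpotent $p$-curvature implies regularity \cite[Theorem 13.0]{Ka}. We include it because our hypothesis concerns only the points of $\operatorname{Spec} R$ with prime residue field.

\begin{theorem}\label{thm:criterion}
Let $\M$ be a holonomic module on a smooth variety $Z$ of dimension $n$. Suppose that for almost all $s$, the set $\pS \M_s$ lies in a conic constructible subset of $T^*Z_s$ of dimension at most $n$, which may depend on $s$. Then $\M$ is regular.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:supports} we may assume $\M$ simple. Choose an affine open set with \'etale coordinates $x_1, \ldots, x_n$ on which $\M$ is the direct image of a nonzero integrable connection $\mathcal{F}$ on $Y = \{x_{d+1} = \cdots = x_n = 0\}$. Then $\M$ is the minimal extension of $\mathcal{F}$, and we must show that $\mathcal{F}$ is regular \cite[Definition 6.1.1]{HTT}.

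On this open set, $\M_s = \mathcal{F}_s[\partial_{d+1}, \ldots, \partial_n]$ for almost all $s$, and $\iota(\partial_i) = \partial_i^p$. The $p$-th powers of functions and $\partial_1^p, \ldots, \partial_d^p$ act through the coefficients $\mathcal{F}_s$, while $\partial_{d+1}^p, \ldots, \partial_n^p$ act as free variables. Hence
\[ \pS \M_s = \pS \mathcal{F}_s \times \mathbb{A}^{n-d} \]
there, and the cone generated by $\pS \mathcal{F}_s$ has dimension at most $d$. Its fibers over a dense open subset of $Y_s$ are finite cones, so they equal $\{0\}$. Thus the commuting $\mathscr{O}$-linear operators $\partial_1^p, \ldots, \partial_d^p$ are generically nilpotent on the vector bundle $\mathcal{F}_s$, and therefore nilpotent. In other words, $\mathcal{F}_s$ has nilpotent $p$-curvature. This property is preserved by pull-back. By the curve criterion for regularity we may therefore assume that $Y$ is a smooth curve.

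Let $t$ be a uniformizer at a point of the smooth completion of $Y$, and put $\theta = t \partial_t$. After shrinking $Y$, the function $t$ is an invertible \'etale coordinate, and the cyclic vector lemma gives a basis $e, \theta e, \ldots, \theta^{r-1} e$ of $\mathcal{F}$. Write
\[ Pe = 0, \quad P = \theta^r + a_1 \theta^{r-1} + \cdots + a_r, \quad a_i \in \CC[Y]. \]
For large $R$, Laurent expansion maps the coordinate ring of the model of $Y$ into $R((t))$. Since $\theta^{[p]} = \theta$, some power $(\theta^p - \theta)^N$ kills $e$ in $\mathcal{F}_s$. Division by $P_s$ gives
\[ (\theta^p - \theta)^N = P' P_s \quad \text{in } \Bbbk((t))[\theta], \]
with $P'$ monic.

Put $v(\sum c_j \theta^j) := \min_j \operatorname{ord}_t c_j$. This is additive on products, because $t^{-1} \theta t = \theta + 1$ and $\Bbbk[[t]][\theta]/(t) = \Bbbk[\theta]$ is a domain. Monic operators have $v \leq 0$, and $v(P') + v(P_s) = 0$. Hence $v(P_s) = 0$. So every polar coefficient of every $a_i$ is killed by almost all $s$, and vanishes by Lemma \ref{lem:dense}. By Fuchs' criterion, $\mathcal{F}$ is regular at the chosen point.
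\end{proof}

\section{\texorpdfstring{$\kk$}{k}-admissible \texorpdfstring{$D$}{D}-modules: regularity}\label{sec:admissible}

\begin{definition}
Let $K$ be a linear algebraic group. A finite-dimensional $\kk$-module is \emph{of reductive type} if $\Lie R_u(K)$ acts on it by nilpotent operators.
\end{definition}

In dimension one these are the reductive characters. If $K \subset G$ and a $\g$-module $V$ is generated by a $\kk$-submodule $E$ of reductive type, then every subquotient of $V$ is generated by such a submodule. Indeed, $U(\g)$ is Noetherian, and $V$ is a quotient of $U(\g) \otimes E$ as a $\kk$-module, with the adjoint action on $U(\g)$.

\begin{lemma}\label{lem:reductive-type}
If $E$ is a $\kk$-module of reductive type, then $\pS E_s \subset \{0\}$ for almost all $s$.
\end{lemma}
\begin{proof}
By a Levi decomposition, $\kk$ has a basis consisting of elements of $\Lie R_u(K)$, root vectors of a Levi subgroup, and differentials of cocharacters. It suffices to show that $X^p - X^{[p]}$ is nilpotent on $E_s$ for each basis element $X$.

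An element of the first two kinds is nilpotent on $E$ and in a faithful representation of $K$. For large $p$ we get $X^{[p]} = 0$ and $X^p E_s = 0$. For the third kind, $X^{[p]} = X$. We may assume that $R$ contains the eigenvalues of $X$ on $E$. Its eigenvalues on $E_s$ then lie in $\F_p$, so $X^p - X$ is nilpotent.
\end{proof}

The next result is in the spirit of Premet's reduction of primitive ideals modulo $p$ \cite{Pr}. Its first step goes back to Veldkamp \cite{Ve}.

\begin{proposition}\label{prop:ideal}
Let $I \subset U(\g)$ be a two-sided ideal with $\V(I) \subset \N$. For almost all $s$ we have $\pS (U(\g)/I)_s \subset \V(I)_s$.
\end{proposition}
\begin{proof}
Choose a finite-dimensional $G$-stable subspace of $I$ containing elements whose symbols generate $\gr I$. Its specialization generates a $G(\Bbbk)$-stable two-sided ideal $I_s$. Put $A := U(\g_s)/I_s$ and $J := \iota^{-1}(I_s)$. Then $S := \pS A$ is the zero set of $J$, and it is $G(\Bbbk)$-stable.

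We first show $S \subset \N_s$. Fix a Borel pair $(B, T)$ and write $\mathcal{Z}(\g) = \CC[z_1, \ldots, z_r]$, where the symbols $c_j$ of $z_j$ freely generate $\Sym(\g)^G$. For almost all $s$, the $c_j$ generate $\Sym(\g_s)^{G_s}$. Indeed, restriction to the Cartan subalgebra remains injective, and Weyl group invariants commute with base change once the order of that group is inverted. Consequently the $z_j$ generate $U(\g_s)^{G_s}$.

Each $z_j$ satisfies a monic polynomial equation modulo $I$. Every choice of one root of each of these equations is the infinitesimal character of a Verma module with some highest weight $\lambda$. Enlarge $R$ so that these finitely many $\lambda$ take values in $R$ on the cocharacter lattice.

Let $\xi \in S$. As $A$ is finite over the image of $\iota$, there is a simple finite-dimensional $A$-module on which each $\iota(f)$ acts by $f(\xi)^p$. The algebra $U(\g_s)^{G_s}$ acts on it by the same character as on one of the specialized Verma modules. The highest weight of the latter is defined over $\F_p$, so $\iota(\mathfrak{b}_s)$ acts on it by zero. Since $c_j$ vanishes on $\mathfrak{b}^\perp$, it lies in $\Sym(\g)\mathfrak{b}$. Hence $\iota(c_j) \in U(\g_s)^{G_s}$ acts by zero on that Verma module, and $c_j(\xi) = 0$. This proves $S \subset \N_s$.

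Nilpotent orbits are conic over $\CC$, and this constructible statement persists for almost all $s$. So $S$ is conic, whence $\gr J \subset \sqrt{J}$. Now give $\g_s \subset \Sym(\g_s)$ the degree $p$. The PBW filtration is then a good filtration of the $\Sym(\g_s)$-module $A$, and $f$ acts on $\gr A$ as multiplication by $f^p$. For a good filtration on a finite module over a polynomial ring, the support of the graded module is the zero set of the graded annihilator. Therefore $\gr J$ and $\gr I_s$ have the same zero set. This set contains $S$ and is contained in $\V(I)_s$.
\end{proof}

In characteristic zero we use Ginzburg's observation \cite[Lemma 2.1.2]{Gin}. Suppose $\M$ is generated by a finite-dimensional space $E$ of sections, and filter it by $\D_Z^{\leq j} E$. Then
\begin{equation}\label{eqn:symbol}
P \in D_Z^{\leq d}, \; d \geq 1, \; PE \subset E \implies \text{the $d$-th symbol of $P$ vanishes on } \Ch(\M).
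\end{equation}

\begin{theorem}\label{thm:admissible}
Let $Z$ be a smooth $G$-variety, $K \subset G$ a subgroup, and $I$ a two-sided ideal with $\V(I) \subset \N$. Assume \eqref{eqn:dimension}. Let $\M$ be a $\D_Z$-module generated by a finite-dimensional $\kk$-stable subspace $E \subset \Gamma(Z, \M)$ with $IE = 0$. Then $\M$ is holonomic, and it is regular if and only if $E$ is of reductive type.
\end{theorem}
\begin{proof}
Put $\Lambda := \mu^{-1}(\V(I) \cap \kk^\perp)$, a closed cone of dimension at most $\dim Z$. By \eqref{eqn:symbol} it contains $\Ch(\M)$, so $\M$ is holonomic.

Suppose $E$ is of reductive type and put $V := U(\g)E$. Lemma \ref{lem:reductive-type} and Proposition \ref{prop:ideal} give
\begin{equation}\label{eqn:p-bound}
\pS V_s \subset \V(I)_s \cap \kk_s^\perp \quad \text{for almost all $s$}.
\end{equation}
Since $\M$ is a quotient of $\Loc_Z(V)$, Lemma \ref{lem:supports} gives $\pS \M_s \subset \Lambda_s$. By Theorem \ref{thm:criterion}, $\M$ is regular.

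Otherwise, there are $X \in \Lie R_u(K)$, $c \in \CC^\times$ and $0 \neq m \in E$ with $Xm = cm$. Pull $\M$ back along the smooth surjection $Z \times \Ga \to Z$, $(z, \tau) \mapsto z \exp(\tau X)$. The pull-back of $m$ is a nonzero section killed by $\partial_\tau - c$. The module $\mathscr{O}_{\Ga} e^{c\tau}$ is simple with scalar endomorphisms, so this section generates a holonomic module of the form $\M' \boxtimes \mathscr{O}_{\Ga} e^{c\tau}$ with $\M' \neq 0$. Choose $z$ at which the derived fiber of $\M'$ is nonzero. The derived restriction to $\{z\} \times \Ga$ then has the irregular module $\mathscr{O}_{\Ga} e^{c\tau}$ in its cohomology. Thus $\M$ is not regular.
\end{proof}

Following \cite{AG}, a smooth $G$-variety $Z$ is called $\Xi$-spherical if $\dim \mu^{-1}(\mathcal{O}) \leq \dim Z + \frac12 \dim \mathcal{O}$ for all orbits $\mathcal{O} \subset \Xi$. For $Z = H \backslash G$ this is the condition on $H$ from the Introduction. Spherical varieties are $\N$-spherical \cite[\S 1]{AG}.

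\begin{corollary}\label{cor:Xi}
The conclusion of Theorem \ref{thm:admissible} holds whenever $Z$ and $K$ are both $\V(I)$-spherical.
\end{corollary}
\begin{proof}
For each orbit $\mathcal{O} \subset \V(I)$, the fibers of $\mu$ over $\mathcal{O}$ are isomorphic and have dimension at most $\dim Z - \frac12 \dim \mathcal{O}$. Hence $\dim \mu^{-1}(\mathcal{O} \cap \kk^\perp) \leq \dim Z$, and there are finitely many such orbits.
\end{proof}

A $K$-admissible module in the sense of \cite{Li} is generated by some $E$ of reductive type which is killed by an ideal of finite codimension in $\mathcal{Z}(\g)$. So Corollary \ref{cor:Xi} contains \cite[Theorem 5.6 and Corollary 5.7]{Li}.

\begin{remark}
On partial flag varieties, \eqref{eqn:dimension} is also necessary. Take such a $Z$ and $I = \ker(U(\g) \to D_Z)$, so that \eqref{eqn:dimension} means that $K$ has finitely many orbits on $Z$. If this fails, Rosenlicht's theorem yields a smooth irreducible $K^\circ$-stable subvariety $Y$ with a non-constant invariant regular function $f$. The minimal extension of $\mathscr{O}_Y e^f$ is irregular and $K^\circ$-equivariant. As $Z$ is $\D$-affine, it is generated by some $E$ of reductive type.
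\end{remark}

\section{Regular holonomic \texorpdfstring{$\g$}{g}-modules}\label{sec:localization}

Fix a Borel subgroup $B$ and put $T := B/R_u(B)$. Then $\tB := R_u(B) \backslash G$ is a $T$-torsor over $\B := B \backslash G$. Let $\D_\lambda$, for $\lambda \in \mathfrak{t}^*$, be the associated sheaves of twisted differential operators on $\B$. Pull-back identifies $\D_\lambda$-modules with $\lambda$-monodromic $\D$-modules on $\tB$, or on $G$. We call a $\D_\lambda$-module regular holonomic if its pull-back is; this can be checked on local trivializations.

We use two facts from the theory of Beilinson--Bernstein \cite{BB81, BB83}. For proofs allowing singular weights, see \cite[Chapters 2--3]{Mi}, where dominant weights are called antidominant; for the inverse of an intertwining functor, see also \cite{Ya}.
\begin{enumerate}
\item[(BB1)] For dominant $\lambda$, the functor $\Gamma(\B, \cdot)$ on $\D_\lambda$-modules has no higher cohomology, and sends a simple module to a simple module or zero. If a $\g$-module $V$ has an infinitesimal character, then $V \simeq \Gamma(\B, \D_\lambda \otimes_{U(\g)} V)$ for a corresponding dominant $\lambda$.
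\item[(BB2)] For every $\lambda$ there are a dominant $\lambda'$ and an equivalence $\mathsf{D}^{\mathrm{b}}(\D_{\lambda'}) \simeq \mathsf{D}^{\mathrm{b}}(\D_\lambda)$ commuting with $\mathrm{R}\Gamma$. This intertwining functor and its inverse are the $*$- and $!$-integral transforms along a $G$-orbit in $\B \times \B$, up to line bundles. In particular both preserve regular holonomicity.
\end{enumerate}

\begin{definition}
A $\g$-module is \emph{regular holonomic} if it has a finite filtration whose successive quotients are of the form $\Gamma(\B, \LL)$, with $\LL$ a regular holonomic $\D_\lambda$-module and $\lambda$ dominant.
\end{definition}

\begin{lemma}\label{lem:class}
\begin{enumerate}
\item[(i)] Regular holonomic $\g$-modules are stable under subquotients, extensions and external tensor products.
\item[(ii)] For any $\lambda$ and any regular holonomic $\D_\lambda$-module $\LL$, the $\g$-module $\Gamma(\B, \LL)$ is regular holonomic.
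\item[(iii)] If $V$ has an infinitesimal character and $\Loc_{\tB}(V)$ is regular holonomic, then so is $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (BB1), a filtration as in the definition can be refined to a composition series of the same kind. Together with the K\"unneth formula, this gives (i). For (ii), use (BB2) to write $\mathrm{R}\Gamma(\LL) \simeq \mathrm{R}\Gamma(\LL')$, where $\LL'$ is a regular holonomic complex with dominant twist. Then $\Gamma(\LL) \simeq \Gamma(\mathrm{H}^0 \LL')$. For (iii), the pull-back of $\D_\lambda \otimes_{U(\g)} V$ to $\tB$ is generated by the image of $V$, so it is a quotient of $\Loc_{\tB}(V)$. Now apply (BB1).
\end{proof}

The following result plays the role of the horocycle transform in \cite{Gin, Li}. It also extends the regularity theorem of \cite{Li2}.

\begin{proposition}\label{prop:Loc}
Let $Z$ be a smooth $G$-variety with finitely many $B$-orbits, and $V$ a regular holonomic $\g$-module. Then all $\Tor_i^{U(\g)}(\D_Z, V)$, and in particular $\Loc_Z(V)$, are regular holonomic.
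\end{proposition}
\begin{proof}
By the long exact sequence, we may assume $V = \Gamma(\B, \LL)$ with $\LL$ regular holonomic and $\lambda$ dominant. On $Z \times \B$ consider the $G$-equivariant sheaf of twisted differential operators $\mathscr{A} := \D_Z \boxtimes \D_\lambda^{\mathrm{op}}$, into which $X \in \g$ maps as $X \otimes 1 - 1 \otimes X$. Let $\mathcal{K} := \mathscr{A} \otimes \bigwedge^\bullet \g$ be the Chevalley--Eilenberg complex computing $\mathscr{A} \otimes^{\mathrm{L}}_{U(\g)} \CC$.

The terms of $\mathcal{K}$ are coherent and weakly $G$-equivariant. By Cartan's formula, the differential of the $G$-action is homotopic to the action of $\g$ through $\mathscr{A}$. So the cohomologies of $\mathcal{K}$ are $G$-equivariant, and their pull-backs to $Z \times \tB$ are monodromic for $G \times T$. This reductive group has finitely many orbits on $Z \times \tB$, and coherent monodromic modules for such an action are regular holonomic; see \cite{Ho} or \cite[Remark 5.2]{Li}. Thus $\mathcal{K}$ is a regular holonomic complex.

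Let $a, b$ be the projections to $Z$ and $\B$. The terms of $\mathcal{K}$ are flat right $b^{-1}\D_\lambda$-modules, and
\[ \mathcal{K} \otimes_{b^{-1}\D_\lambda} b^{-1}\LL = (\D_Z \boxtimes \LL) \otimes {\textstyle\bigwedge^\bullet} \g . \]
By (BB1), applying $\mathrm{R}a_*$ gives the complex $\D_Z \otimes V \otimes \bigwedge^\bullet \g$, which computes the required $\Tor$ modules. On the other hand, the twists cancel in $\mathcal{K} \otimes^{\mathrm{L}}_{\mathscr{O}} b^*\LL$, and
\[ \mathcal{K} \otimes^{\mathrm{L}}_{b^{-1}\D_\lambda} b^{-1}\LL \simeq \left( \mathcal{K} \otimes^{\mathrm{L}}_{\mathscr{O}} b^*\LL \right) \otimes^{\mathrm{L}}_{b^{-1}\D_{\B}} b^{-1}\mathscr{O}_{\B}. \]
Hence the same complex is the $\D$-module direct image under $a$ of the regular holonomic complex $\mathcal{K} \otimes^{\mathrm{L}}_{\mathscr{O}} b^*\LL$.
\end{proof}

\section{The case of finite multiplicities}\label{sec:finite-type}

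Let $K \subset G$ be a connected reductive subgroup. Choose homogeneous generators $f_1, \ldots, f_m$ of $\Sym(\g)^K$ of positive degrees, and write $f = (f_1, \ldots, f_m)$. For $\xi \in \N \cap \kk^\perp$, consider the constructible cone
\[ \Sigma(\xi) := \left\{ \eta \in \N \cap \kk^\perp : f(\eta) = f(c\xi) \text{ for some scalar } c \right\}. \]
The case $\xi = 0$ of the next lemma is due to Petukhov \cite{Pe}. We need all $\xi$, since we shall only locate the $p$-support in some fibers of $f$.

\begin{lemma}\label{lem:isotropic}
For all $\xi \in \N \cap \kk^\perp$ we have $\dim \mu_{\tB}^{-1}(\Sigma(\xi)) \leq \dim \tB$.
\end{lemma}
\begin{proof}
The set $\mu_{\tB}^{-1}(\N)$ is a $T$-torsor over $T^*\B$. So it suffices to prove the same bound on $\B$; write $\mu = \mu_{\B}$.

Let $\alpha$ be the Liouville form on $T^*\B$. Call a subset $W \subset T^*\B$ \emph{null} if $\varphi^*\alpha = 0$ for every morphism $\varphi$ from a smooth irreducible variety $S$ with image in $W$. In checking this we may replace $S$ by any smooth variety dominating it. A null constructible set is isotropic, hence of dimension at most $\dim \B$. A countable union of null constructible sets is null, because $\CC$ is uncountable. Finally, if $W \subset \mu^{-1}(\kk^\perp)$ is null and constructible, then so is $WK$. Indeed, $\alpha$ is $K$-invariant and its value on the vector field of $X \in \kk$ is $\langle \mu, X \rangle$.

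We may replace $\xi$ by a point of the closed orbit in $\overline{\xi K}$. Put $C := (\CC\xi)K$. Being nilpotent, $\xi$ annihilates some Borel subalgebra. Thus $\mu^{-1}(\CC\xi)$ lies in the union of the conormal bundles to the corresponding Schubert cells, and is null. It follows that $\mu^{-1}(C)$ is null.

For a cocharacter $\gamma$ of a fixed maximal torus of $K$, consider the constructible set
\[ W_\gamma := \left\{ w \in \mu^{-1}(\kk^\perp) : \lim_{t \to 0} \mu(w)\gamma(t) \text{ exists and lies in } C \right\}. \]
The orbit closure of any $\eta \in \Sigma(\xi)$ contains one of the closed orbits $c\xi K$. The Hilbert--Mumford criterion in the form \cite[Theorem 1.4]{Ke} says that such an orbit is reached as a limit along a cocharacter. Hence $\mu^{-1}(\Sigma(\xi)) \subset \bigcup_\gamma W_\gamma K$, and it remains to show that $W_\gamma$ is null.

Given $\varphi: S \to W_\gamma$, put $\varphi_t(x) := \varphi(x)\gamma(t)$. This is a morphism from $S \times \Gm$ to the closed subvariety $T^*\B \subset \B \times \g^*$. Its second component extends to $S \times \mathbb{A}^1$. Its first component extends outside codimension two, as $\B$ is projective. After shrinking $S$, it therefore extends to $S \times \mathbb{A}^1$. The equality $\varphi_t^*\alpha = \varphi^*\alpha$ holds for $t \neq 0$, hence for $t = 0$. Since $\varphi_0$ has image in $\mu^{-1}(C)$, we get $\varphi^*\alpha = 0$.
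\end{proof}

\begin{theorem}\label{thm:finite-type}
Let $K \subset G$ be any reductive subgroup. Let $V$ be a $\g$-module generated by a finite-dimensional subspace $E$ which is stable under $\kk$ and $U(\g)^K$. Then $V$ is regular holonomic. In particular, every finitely generated $(\g, \kk)$-module with finite $\kk$-multiplicities is regular holonomic.
\end{theorem}
\begin{proof}
Since $U(\g)^{K^\circ}$ is a finite right $U(\g)^K$-module, we may replace $E$ by $U(\g)^{K^\circ}E$ and assume $K$ connected. As $\mathcal{Z}(\g) \subset U(\g)^K$, a composition series of $E$ under $\kk$ and $U(\g)^K$ reduces us to the case where $V$ has an infinitesimal character. By Lemma \ref{lem:class} (iii), it suffices to treat $\M := \Loc_{\tB}(V)$.

Choose $u_i \in U(\g)^K$ with symbol $f_i$. By \eqref{eqn:symbol} we have $\Ch(\M) \subset \mu_{\tB}^{-1}(\Sigma(0))$, so $\M$ is holonomic by Lemma \ref{lem:isotropic}.

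We claim that $U(\g_s)^{K_s} E_s \subset V_s$ is finite-dimensional for almost all $s$. By the Hilbert--Mumford criterion, $f^{-1}(0)$ is the $K$-saturation of finitely many subspaces, each contracted to $0$ by a cocharacter. This persists for almost all $s$. Therefore all homogeneous elements of positive degree in $A := \Sym(\g_s)^{K_s}$ vanish on $f^{-1}(0)_s$. In any characteristic, $A$ is finitely generated and $\g_s^* \to \operatorname{Spec} A$ is surjective \cite[Appendix to Chapter 1]{MFK}. By the graded Nakayama lemma, $A$ is thus finite over $\Bbbk[f_1, \ldots, f_m]$, and so is its submodule $\gr (U(\g_s)^{K_s})$. Lifting generators, we find $a_1, \ldots, a_l$ with
\[ U(\g_s)^{K_s} = \sum_j a_j \, \Bbbk\langle u_1, \ldots, u_m \rangle. \]
Since the $u_i$ preserve $E_s$, the claim follows.

Each $\iota(f_i)$ is central and lies in $U(\g_s)^{K_s}$. By the claim, it satisfies a nonzero polynomial equation on $E_s$, hence on $V_s$. Thus $f$ takes finitely many values on $\pS V_s$. Moreover $\pS V_s \subset \N_s \cap \kk_s^\perp$, exactly as in \eqref{eqn:p-bound}. So $\pS V_s$ is covered by finitely many cones $\Sigma(\xi)$, now formed over $\Bbbk$.

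Lemma \ref{lem:isotropic} bounds the fiber dimensions of a single constructible family indexed by $\xi$. For almost all $s$, it therefore holds for every $\xi \in \N_s \cap \kk_s^\perp$. By Lemma \ref{lem:supports}, $\pS \M_s$ lies in a cone of dimension at most $\dim \tB$, and Theorem \ref{thm:criterion} applies.

For the last assertion, take $E$ to be a finite sum of generalized $\kk$-isotypic components.
\end{proof}

\section{The case of real spherical subgroups}\label{sec:real}

From now on, groups and varieties are defined over $\R$. Distributions are understood as generalized functions. In the next result the number of complex orbits may be infinite.

\begin{proposition}\label{prop:real}
Let a linear algebraic group $Q$ act on a smooth affine variety $X$, and suppose that $X(\R)$ meets only finitely many $Q(\CC)$-orbits. Let $E$ be a finite-dimensional $\mathfrak{q}$-stable space of distributions of finite order on $X(\R)$. Then $M := D_X E$ is holonomic, and it is regular if $E$ is of reductive type.
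\end{proposition}
\begin{proof}
We prove the assertions for all submodules $M' \subset M$, by Noetherian induction on the support $S \subset X(\CC)$ of $M'$. Assume $M' \neq 0$.

First, $S \cap X(\R)$ is Zariski-dense in $S$. Indeed, any $m \in M'$ is killed by a power of the ideal of $S$, so as a distribution it is supported on $S \cap X(\R)$. Having finite order, $m$ is killed by a power of any regular function $h$ vanishing on $S \cap X(\R)$. Thus $M'[h^{-1}] = 0$, and $h$ vanishes on $S$.

It follows that finitely many orbits cover a dense subset of $S$. So there are an orbit $O$ and a Zariski-open subset $j: \Omega \hookrightarrow X_{\CC}$ with $\varnothing \neq S \cap \Omega \subset O$. The part $\Lambda$ of $\mu^{-1}(0)$ over $S \cap \Omega$ is a cone inside the conormal bundle of $O$, hence $\dim \Lambda \leq \dim X$. By \eqref{eqn:symbol}, $\Ch(M'|_\Omega) \subset \Lambda$, so $M'|_\Omega$ is holonomic. If $E$ is of reductive type, Lemmas \ref{lem:supports} and \ref{lem:reductive-type} give $\pS (M'|_\Omega)_s \subset \Lambda_s$ for almost all $s$. Then $M'|_\Omega$ is regular by Theorem \ref{thm:criterion}.

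These properties pass to $j_*(M'|_\Omega)$, and hence to the image of $M'$ in it. The kernel of $M' \to j_*(M'|_\Omega)$ is supported on $S \smallsetminus \Omega$, so the induction hypothesis applies to it.
\end{proof}

Let $P \subset G$ be a minimal parabolic $\R$-subgroup. A subgroup $H$ is real spherical if $H(\R)$ has an open orbit on $P(\R) \backslash G(\R)$. It then has only finitely many orbits there \cite{KS}. Denote by $\pi^*$ the continuous dual of an SAF representation $\pi$.

\begin{theorem}\label{thm:real}
Let $H$ be real spherical, and let $E \subset \pi^*$ be a finite-dimensional $\h$-submodule of reductive type. Then $V := U(\g)E$ is a regular holonomic $\g$-module.
\end{theorem}
\begin{proof}
A composition series of $\pi$ induces a filtration of $V$ whose quotients embed into the duals of the irreducible subquotients. Each quotient is again generated by an $\h$-submodule of reductive type. So we may assume $\pi$ irreducible.

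By Casselman's subrepresentation theorem and the Casselman--Wallach theorem \cite{BK}, $\pi$ is a quotient of a smooth principal series. Hence there is an irreducible finite-dimensional representation $\sigma$ of $P(\R)$, trivial on the unipotent radical, such that $\pi^*$ embeds into the space of $\sigma$-valued distributions $u$ on $G(\R)$ satisfying
\[ u(qg) = \sigma(q) u(g), \quad q \in P(\R). \]
Here $G(\R)$ acts by right translation. These distributions have finite order, since $P(\R) \backslash G(\R)$ is compact.

Let $E'$ be the span of the scalar distributions $\ell \circ u$, for $\ell \in \sigma^\vee$ and $u \in E$. It is a module of reductive type for $P \times H$, and $G(\R)$ is a finite union of $(P \times H)(\R)$-orbits. By Proposition \ref{prop:real}, $M := D_G E'$ is regular holonomic.

Take the Borel subgroup $B$ inside $P_{\CC}$. The semisimple $\mathfrak{p}$-module $\sigma^\vee$ is generated by $\mathfrak{b}$-eigenvectors $\ell_1, \ldots, \ell_r$. So $u \mapsto (\ell_j \circ u)_j$ embeds $V$ into the direct sum of the $\g$-modules $V_j := \ell_j \circ V \subset M$. The submodule $D_G V_j \subset M$ is generated by eigenvectors of a single weight for the left action of $\mathfrak{b}$. It is thus $B$-monodromic, and descends to a regular holonomic $\D_\lambda$-module $\LL_j$ for some $\lambda$, with $V_j \subset \Gamma(\B, \LL_j)$. We conclude by Lemma \ref{lem:class} (i) and (ii).
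\end{proof}

\section{Applications to relative characters}\label{sec:relative}

The distribution $\Theta_{\phi_1, \phi_2}$ is defined for all $\phi_1 \in \pi^*$ and $\phi_2 \in \check{\pi}^*$, and the map $\phi_1 \otimes \phi_2 \mapsto \Theta_{\phi_1, \phi_2}$ is $\g \times \g$-linear. Therefore
\begin{equation}\label{eqn:quotient}
D_G \Theta_{\phi_1, \phi_2} \text{ is a quotient of } \Loc_G\left( U(\g)\phi_1 \boxtimes U(\g)\phi_2 \right).
\end{equation}
By the Bruhat decomposition, Proposition \ref{prop:Loc} applies to the $G \times G$-variety $G$. Hence $\Theta_{\phi_1, \phi_2}$ is regular holonomic as soon as both $U(\g)\phi_i$ are.

\begin{theorem}\label{thm:relative}
Let $\pi$ be an SAF representation of $G(\R)$, and put $\pi_1 := \pi$, $\pi_2 := \check{\pi}$. For $i = 1, 2$, let $H_i \subset G$ be a subgroup, $\chi_i$ a reductive character of $H_i(\R)$, and $\phi_i \in \Hom_{H_i(\R)}(\pi_i, \chi_i)$. Assume that for each $i$, at least one of the following holds:
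\begin{enumerate}
\item[(a)] $H_i$ is $\V(\Ann \pi)$-spherical;
\item[(b)] $H_i$ is real spherical;
\item[(c)] $H_i$ is reductive and $\dim \Hom_{H_i(\R)}(\pi_i, \chi_i) < \infty$.
\end{enumerate}
Then $\Theta_{\phi_1, \phi_2}$ is regular holonomic.
\end{theorem}
\begin{proof}
We show that $V := U(\g)\phi_i$ is regular holonomic.

In case (a), put $I := \Ann \pi_i^*$. It equals $\Ann \pi$ or its image under the principal anti-automorphism, so $\V(I) = \V(\Ann \pi) \subset \N$. The module $V$ has a finite filtration whose quotients $V'$ have infinitesimal characters. Each $V'$ is killed by $I$ and is generated by an $\h_i$-submodule of reductive type. As $\tB$ is spherical, $\Loc_{\tB}(V')$ is regular holonomic by Corollary \ref{cor:Xi}. Now apply Lemma \ref{lem:class} (iii).

Case (b) is Theorem \ref{thm:real}. In case (c), the space $E := \Hom_{H_i(\R)}(\pi_i, \chi_i) \subset \pi_i^*$ is stable under $\h_i$ and $U(\g)^{H_i}$. Theorem \ref{thm:finite-type} applies to $U(\g)E$, which contains $V$.
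\end{proof}

\begin{remark}
The same proof applies to functionals equivariant only under $\h_i$, and with $\chi_i$ replaced by a finite-dimensional module of reductive type. If both subgroups are real spherical and the $\chi_i$ are arbitrary, deleting the word ``regular'' from \S\ref{sec:localization} and Theorem \ref{thm:real} shows that $\Theta_{\phi_1, \phi_2}$ is holonomic. This includes the Bessel distributions of groups that are not quasi-split.
\end{remark}

Next comes a real spherical counterpart of \cite[Theorem 5.6]{Li} for distributions. We call a distribution tempered if it is continuous on the Schwartz space $\mathcal{S}$ of the real algebraic manifold $G(\R)$.

\begin{corollary}
Let $L \subset G \times G$ be real spherical. Let $u$ be a tempered $\mathcal{Z}(\g)$-finite distribution on $G(\R)$ such that $U(\mathfrak{l})u$ is finite-dimensional and of reductive type. Then $u$ is regular holonomic.
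\end{corollary}
\begin{proof}
For some ideal $J \subset \mathcal{Z}(\g)$ of finite codimension, $u$ factors through $\Pi := \mathcal{S}/\overline{J\mathcal{S}}$. This is a smooth Fr\'echet representation of $G(\R) \times G(\R)$ of moderate growth. It is admissible by Harish-Chandra's theorem that the distributions killed by such an ideal, with given left and right types under a maximal compact subgroup, form a finite-dimensional space. Being also $\mathcal{Z}(\g \times \g)$-finite, $\Pi$ is an SAF representation. By Theorem \ref{thm:real}, $V := U(\g \times \g)u \subset \Pi^*$ is regular holonomic. Since $D_G u$ is a quotient of $\Loc_G(V)$, Proposition \ref{prop:Loc} concludes the proof.
\end{proof}

Now let $K$ be the fixed subgroup of a Cartan involution. The \emph{generalized matrix coefficients} of $\pi$ for $H$ are the analytic functions
\[ m_{\phi, v}(g) := \phi(\pi(g)v), \]
where $\phi \in \Hom_{H(\R)}(\pi, \CC)$ and $v$ is $K(\R)$-finite.

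\begin{theorem}\label{thm:converse}
For a subgroup $H \subset G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $H$ is real spherical;
\item[(ii)] the generalized matrix coefficients of all SAF representations are regular holonomic;
\item[(iii)] the generalized matrix coefficients of all irreducible SAF representations are holonomic.
\end{enumerate}
\end{theorem}
\begin{proof}
The reductive subgroup $K$ is real spherical, and $m_{\phi, v} = \Theta_{\phi, v}$ when $v$ is viewed in $\check{\pi}^*$. So (i) implies (ii), by Theorem \ref{thm:real} and \eqref{eqn:quotient}. Clearly (ii) implies (iii).

Suppose that (iii) holds and (i) fails. Since real points are dense in $P \backslash G$, the group $H_{\CC}$ has no open orbit on it. By Rosenlicht's theorem there is a non-constant $H$-invariant rational function on $P \backslash G$; compare the construction of infinite multiplicities in \cite{KO}. Composing it with continuous functions on $\mathbb{P}^1(\CC)$, we see that $L^\infty(P(\R) \backslash G(\R))^{H(\R)}$ is an infinite-dimensional Banach space. Its elements are invariant functionals on the SAF representation of smooth densities.

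Filter this Banach space by the annihilators of the terms of a composition series. We obtain an irreducible $\pi$ and an infinite-dimensional Banach space $F \subset \Hom_{H(\R)}(\pi, \CC)$ on which evaluation at each vector of $\pi$ is continuous. Fix a $K(\R)$-finite $v \neq 0$. The map $\phi \mapsto m_\phi := m_{\phi, v}$ is injective, and the values of all derivatives of $m_\phi$ depend continuously on $\phi \in F$.

On some connected component of $G(\R)$, the $m_\phi$ span an infinite-dimensional space. Take a connected open set $\Omega$ in it on which regular functions $x_1, \ldots, x_n$ are coordinates. Dividing $F$ by a closed subspace, we may assume that $\phi \mapsto m_\phi|_\Omega$ is injective, while $F$ remains infinite-dimensional.

A holonomic module has finite rank over $\CC(x_1, \ldots, x_n)$. So each $m_\phi$ is killed on $\Omega$ by nonzero operators $P_i \in \CC[x_1, \ldots, x_n]\langle \partial_i \rangle$, for $1 \leq i \leq n$. Let $F_N$ be the set of $\phi$ for which the $P_i$ can be chosen of order and degree at most $N$. This condition says that, for each $i$, the functions $x^\alpha \partial_i^j m_\phi$ with $|\alpha|, j \leq N$ are linearly dependent. Taking determinants of their values at points of $\Omega$, we see that $F_N$ is the common zero set of continuous polynomial functions on $F$. By Baire's theorem some $F_N$ has an interior point, and then $F_N = F$.

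The tuples $(P_1, \ldots, P_n)$ of order and degree at most $N$ form a variety of some finite dimension $d$. The analytic solutions on $\Omega$ of one tuple form a space of dimension at most $N^n$. Indeed, a solution is determined by its derivatives $\partial^\alpha$, with all $\alpha_i < N$, at a point where the leading coefficients do not vanish. For a finite-dimensional subspace $W \subset F$, the variety of pairs $((P_i)_i, \phi)$ with $\phi \in W$ and $P_i m_\phi = 0$ thus has dimension at most $d + N^n$. It surjects onto $W$. This bounds $\dim W$, a contradiction.
\end{proof}

\section{An irregular relative character with finite multiplicities}\label{sec:example}

\begin{theorem}\label{thm:example}
For $G = \mathrm{GL}(5)$ there exist an SAF representation $\pi$, a solvable subgroup $H_1$, a parabolic subgroup $H_2$ and reductive characters $\chi_1, \chi_2$ with the following properties. Both $\Hom_{H_1(\R)}(\pi, \chi_1)$ and $\Hom_{H_2(\R)}(\check{\pi}, \chi_2)$ are finite-dimensional, and some relative character attached to them is not regular holonomic.
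\end{theorem}
\begin{proof}
Let $G$ act on row vectors $(x, y, z, w, t)$, and view $\g$ as the space of linear vector fields. Put
\begin{gather*}
X_1 = x\partial_z - t\partial_w, \quad X_2 = x\partial_y + z\partial_w, \quad X_3 = [X_1, X_2] = x\partial_w, \\
T_1 = x\partial_x - w\partial_w, \quad T_2 = z\partial_z + w\partial_w, \quad T_3 = y\partial_y + w\partial_w + t\partial_t .
\end{gather*}
The $X_i$ span the Lie algebra of a unipotent Heisenberg group, and the $T_i$ span that of a split torus normalizing it. Let $H_1$ be the product of these two groups. With $\beta := \sqrt{-1}$, consider the system
\begin{equation}\label{eqn:system}
X_1 u = X_2 u = X_3 u = 0, \quad T_1 u = -2u, \quad T_2 u = \beta u, \quad T_3 u = 4u
\end{equation}
for distributions $u$ on $\R^5 \smallsetminus \{0\}$.

\emph{The solution space is finite-dimensional.} We have $x^2 \partial_z = xX_1 + tX_3$ and $x^2 \partial_w = xX_3$. Hence $\beta x^2 u = x^2 T_2 u = 0$, and $u = \delta'(x)a + \delta(x)b$ for distributions $a, b$ in $(y, z, w, t)$. The system gives
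\begin{gather*}
\partial_w a = 0, \quad t\partial_w b = -\partial_z a, \quad z\partial_w b = \partial_y a, \quad w\partial_w b = b, \\
z\partial_z a = \beta a, \quad \partial_z(zb) = \beta b, \quad (y\partial_y + t\partial_t)a = 4a .
\end{gather*}
Thus $zb = w\partial_y a$ and $\beta b = w \partial_z \partial_y a$, so $a$ determines $b$. Also $t\partial_y a = -z\partial_z a = -\beta a$. On each of the four components of $\{zt \neq 0\}$, these equations force $a$ to be a multiple of $|z|^\beta t^4 e^{-\beta y/t}$. If $a$ vanishes on all four, then locally $z^N t^N a = 0$ for some $N$. Applying $\partial_z^N \partial_y^N$ gives
\[ (\beta + 1) \cdots (\beta + N) (-\beta)^N a = 0, \]
so $a = 0$. The solution space therefore has dimension at most $4$.

\emph{A solution.} For $k \geq 3$, the function $t^k e^{-\beta y/t}$, extended by zero to $t = 0$, is $C^1$ on $\R^2$. Direct substitution shows that
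\[ u_0 := \delta'(x)\, |z|^\beta\, t^4 e^{-\beta y/t} - \delta(x)\, w\, \partial_z\!\left(|z|^\beta\right) t^3 e^{-\beta y/t} \]
solves \eqref{eqn:system}. It is odd under the simultaneous sign change of $(x, w)$, and even under those of $(z, w)$ and of $(y, w, t)$. So it transforms under $H_1(\R)$ by a reductive character. Since $T_1 + T_2 + T_3$ is the Euler field, $u_0$ is odd and positively homogeneous of degree $2 + \beta$.

\emph{The relative character.} Let $\check{\pi}$ be the degenerate principal series of odd smooth functions on $\R^5 \smallsetminus \{0\}$ which are positively homogeneous of degree $2 + \beta$. For its contragredient $\pi$, the space $\pi^*$ consists of the distributions with the same parity and homogeneity. Take $\phi_1 := u_0$. The corresponding $\Hom$ space consists of solutions of \eqref{eqn:system}, so it is finite-dimensional.

Let $\phi_2$ be evaluation at $e = (1, 0, 0, 0, 0)$, and let $H_2$ be the stabilizer of the line through $e$. Then $\phi_2$ transforms by a reductive character. Its $\Hom$ space is finite-dimensional because $H_2$ is spherical \cite{KO}.

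We have $\Theta_{\phi_1, \phi_2}(g^{-1}) = u_0(eg)$. Regard $x, y, z, w, t$ as the entries of the first row of $g$. On the open set $\{zt \neq 0\} \subset G$, the distribution
\[ x \cdot u_0(eg) = -\delta(x)\, |z|^\beta t^4 e^{-\beta y/t} \]
generates a nonzero quotient of the direct image, from the hypersurface $x = 0$, of the rank one connection $\mathscr{O} \cdot z^\beta e^{-\beta y/t}$. This direct image is simple, and it is irregular because $y/t$ is not constant. Hence $\Theta_{\phi_1, \phi_2}$ is not regular holonomic.
\end{proof}

\end{document}
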